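\documentclass[10pt,leqno]{amsart}
\usepackage[letterpaper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\LL}{\mathbf L}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title[Categorical reconstruction of del Pezzo surfaces]{Categorical reconstruction of del Pezzo surfaces: the Euler form and acyclic line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

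\begin{document}
\begin{abstract}
We give a short proof of the theorem of Lin, Rampazzo, and Zhang that a smooth complex del Pezzo surface of degree at most four is determined by the right orthogonal to its structure sheaf. After composition with a shift and a power of the rotation functor, every equivalence of these categories preserves rank. It then sends line bundles to shifts of line bundles, and compositions of morphisms between line bundles locate the points of the plane that were blown up. One argument covers all four degrees, and no dg enhancement is used.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Reconstruction from the acyclic complexes}
Bondal and Orlov showed that a smooth Fano variety $X$ can be recovered from $\Db(X)$ \cite{BO01}. A conjecture attributed to Perry asserts that the complexes without cohomology already suffice \cite[Conjecture 1.1]{LRZ26}. These complexes form the admissible subcategory
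\[
\cA_X:=\OO_X^\perp=\{F\in\Db(X)\mid R\Gamma(X,F)=0\},\qquad
\Db(X)=\langle\cA_X,\OO_X\rangle.
\]
Del Pezzo surfaces have moduli exactly when their degree is at most four. For pairs of such surfaces the conjecture is the main theorem of Lin, Rampazzo, and Zhang \cite[Theorem 1.2]{LRZ26}. The cubic case is due to Lin and Zhang \cite{LZ25}, and the quartic case to Elagin \cite{Ela26}. This note gives an elementary proof of the whole theorem.

\subsection{Main result}
The following statement is proved in Section~\ref{subsec:proof}.

\begin{theorem}\label{thm:main}
Let $S$ and $S'$ be smooth complex del Pezzo surfaces. If there is a $\C$-linear exact equivalence of triangulated categories
\[
\Phi:\cA_S\xrightarrow{\sim}\cA_{S'},
\]
then $S\cong S'$, and in particular $K_S^2=K_{S'}^2$.
\end{theorem}

An enhanced equivalence induces an exact equivalence of homotopy categories, so Theorem~\ref{thm:main} contains \cite[Theorem 1.2]{LRZ26}. We omit the enhancement and the bound on the degree because the proof has no use for them. We do not claim this generality as new: the higher degrees are elementary, and the enhancement can also be removed by a separate lifting theorem, as explained in \cite[Section 1.4]{LZ26}.

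\subsection{Outline of the proof}
There are three steps. First, a descent on one integer shows that, after a shift and a power of the rotation functor, $\Phi$ preserves the numerical class of the ideal sheaf of a point. It then preserves rank and induces an isometry of Picard lattices respecting the canonical classes. Second, restriction to one anticanonical curve shows that an exceptional object of rank one is a shifted line bundle. Third, if $S$ is the blow-up of $\PP^2$ at $p_1,\ldots,p_n$, the morphisms in $\cA_S$ that factor as
\[
\OO_S(-2H)\longrightarrow\OO_S(E_i-2H)\longrightarrow\OO_S(-H)
\]
are the linear forms vanishing at $p_i$. By the first two steps, $\Phi$ carries these diagrams to diagrams of the same kind on $S'$.

\subsection{Comparison with earlier work}
The proof in \cite{LRZ26} computes parts of the Hochschild--Serre algebra separately in each degree. In degrees one to three it uses Orlov's equivalence with graded matrix factorizations, the kernel formula of Ballard--Favero--Katzarkov, and the recovery of a polynomial from its Milnor algebra. In degree four it uses, as does \cite{Ela26}, an equivalence with a weighted projective line. A second proof in \cite{LRZ26}, for degrees one and two, uses equivariant categories, topological K-theory, and the Torelli theorem for curves. None of these results is needed here. Our inputs are Riemann--Roch, Serre duality, the classification of rational surfaces, and the textbook facts recalled in Section~\ref{sec:prelim}.

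Lin and Zhang have since proved Perry's conjecture for large classes of Fano varieties of dimension at least three \cite{LZ26}; for surfaces they refer to the papers above. The introduction of \cite{Ouc26} also cites a reconstruction paper by Ma. We have not seen it and make no comparison with it.

Several ideas below come from elsewhere. The rotation functor is Kuznetsov's \cite{Kuz19}; on $\cA_S$ it is a shift of the inverse Serre functor. Using the Serre functor to normalize a class with $\chi(v,v)=-1$ is a step in the categorical Torelli theorem for cubic threefolds \cite{BMMS12}, and our descent is a form of Vieta jumping. Lemma~\ref{lem:line} is a special case of the description of exceptional objects by Kuleshov and Orlov \cite{KO95}. We prove it directly, starting from Zube's observation that an exceptional bundle has simple restriction to a smooth anticanonical curve (see \cite{Kul95}); restriction of complexes to such curves is also the method of \cite{Pir23}. Finally, the encoding of blown-up points by the composition law of an exceptional collection appears in \cite[Section 2]{AKO06}. Our contribution is the observation that Proposition~\ref{prop:normalize} reduces the theorem to these familiar facts.

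\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and computes the Euler form and the rotation in coordinates. Section~\ref{sec:torelli} carries out the three steps and proves Theorem~\ref{thm:main}.

\section{Preliminaries on del Pezzo surfaces, Euler forms, and rotations}\label{sec:prelim}

\subsection{Del Pezzo surfaces}
Equivalences are exact and $\C$-linear. Duals, tensor products, and restrictions are derived. An object $F$ is exceptional if $\RHom(F,F)=\C$.

Let $S$ be a smooth complex del Pezzo surface, and put $K=K_S$ and $d=K^2$. We recall two classical facts \cite[Chapter 8]{Dol12}. The surface $S$ is either $\PP^1\times\PP^1$ or the blow-up of $\PP^2$ at $9-d$ distinct points, and the linear system $|-K|$ contains a smooth connected curve. By the first fact, $\Pic S$ is a unimodular lattice of rank $10-d$ and $R\Gamma(S,\OO_S)=\C$. In particular, every line bundle on $S$ is exceptional.

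\subsection{The Euler lattice}
If $F,G\in\Db(S)$ have ranks $r,r'$ and first Chern classes $D,D'$, the Riemann--Roch formula reads
\begin{equation}\label{eq:RR}
\chi(F,G)=r\chi(G)+r'\chi(F)-rr'+r'K\cdot D-D\cdot D'.
\end{equation}
The first two terms vanish on $\cA_S$. Hence the Euler form of $\cA_S$ is the pullback, under
\[
(\rk,c_1):K_0(\cA_S)\longrightarrow\Lambda_S:=\Z\oplus\Pic S,
\]
of the form
\begin{equation}\label{eq:euler}
\chi\bigl((r,D),(r',D')\bigr)=-rr'+r'K\cdot D-D\cdot D'.
\end{equation}
The ideal sheaf of a point lies in $\cA_S$ and has class $\ee_S:=(1,0)$. We record three cases of \eqref{eq:euler}:
\begin{equation}\label{eq:three}
\chi\bigl(\ee_S,(r,D)\bigr)=-r,\qquad
\chi\bigl((0,D),(0,D')\bigr)=-D\cdot D',\qquad
\chi\bigl((0,D),\ee_S\bigr)=K\cdot D.
\end{equation}

Let $\LL:\Db(S)\to\cA_S$ be the left mutation through $\OO_S$, defined by the triangle
\[
R\Gamma(S,F)\otimes\OO_S\longrightarrow F\longrightarrow\LL F.
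\]
The map $(\rk,c_1)$ is surjective, since its image contains $\ee_S$ and $c_1(\LL\OO_S(D))=D$. By the first two formulas in \eqref{eq:three}, the form on $\Lambda_S$ is nondegenerate. Thus $\Lambda_S$ is the quotient of $K_0(\cA_S)$ by $\{w\mid\chi(-,w)=0\}$. Consequently every equivalence $\cA_S\to\cA_{S'}$ induces an isometry $\Lambda_S\xrightarrow{\sim}\Lambda_{S'}$, which we denote by the same letter.

\subsection{The rotation functor}
By Serre duality, tensoring with $\omega_S^{-1}$ maps $\OO_S^\perp$ onto the left orthogonal ${}^\perp\OO_S$. The mutation $\LL$ restricts to an equivalence ${}^\perp\OO_S\to\OO_S^\perp$, both sides being identified with $\Db(S)/\langle\OO_S\rangle$ \cite[Section 1]{BK90}. Therefore
\[
\tau(F):=\LL(F\otimes\omega_S^{-1})
\]
is an autoequivalence of $\cA_S$. If $F\in\cA_S$ has class $(r,D)$, then \eqref{eq:RR} gives $\chi(F\otimes\omega_S^{-1})=\chi(\omega_S,F)=dr-K\cdot D$. Hence
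\begin{equation}\label{eq:tau}
\tau(r,D)=(r-dr+K\cdot D,\ D-rK).
\end{equation}

\section{Categorical Torelli theorem via acyclic line bundles}\label{sec:torelli}

\subsection{Making an equivalence preserve rank}

\begin{proposition}\label{prop:normalize}
Let $S,S'$ be del Pezzo surfaces such that $S$ contains a $(-1)$-curve $E$, and let $\Phi:\cA_S\to\cA_{S'}$ be an equivalence. There are integers $k,j$ such that $\Psi=\Phi\circ\tau^{-k}[j]$ acts on classes by
\[
\Psi(r,D)=(r,\sigma D),
\]
where $\sigma:\Pic S\xrightarrow{\sim}\Pic S'$ is an isometry with $\sigma K_S=K_{S'}$.
\end{proposition}

\begin{proof}
Let $R_S\subset\Lambda_S$ be the kernel of the skew form $\chi(v,w)-\chi(w,v)$. By \eqref{eq:euler}, this form is $r'K\cdot D-rK\cdot D'$, so
\[
R_S=\{(0,D)\mid K\cdot D=0\}.
\]
The isometry $\Phi$ maps $R_S$ onto $R_{S'}$. By \eqref{eq:three} on $S'$, the class $v=\Phi^{-1}(\ee_{S'})$ therefore satisfies
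\[
\chi(v,v)=-1,\qquad\chi(v,R_S)=0.
\]
The second condition says that $c_1(v)$ is orthogonal to $K^\perp\subset\Pic S$. Thus $v=(r,mK)$ for a rational number $m$, and $m=-c_1(v)\cdot E$ is an integer.

By \eqref{eq:tau}, for all $k\in\Z$ we have $\tau^kv=(r_k,m_kK)$, where the integers $r_k,m_k$ satisfy
\[
m_{k+1}=m_k-r_k,\qquad r_{k+1}=r_k+dm_{k+1}.
\]
In particular $m_{k-1}=m_k+r_{k-1}=m_k+r_k-dm_k$. Since $-r_k^2+dr_km_k-dm_k^2=\chi(\tau^kv,\tau^kv)=-1$, we obtain
\[
m_{k-1}m_{k+1}=(m_k+r_k-dm_k)(m_k-r_k)=m_k^2-1.
\]
Choose $k$ with $|m_k|$ minimal. If $m_k\neq0$, then $m_k^2\leq|m_{k-1}m_{k+1}|=m_k^2-1$, which is absurd. So $m_k=0$ and $r_k^2=1$; that is, $\tau^kv=(-1)^j\ee_S$ for some $j$.

The equivalence $\Psi=\Phi\circ\tau^{-k}[j]$ now sends $\ee_S$ to $\ee_{S'}$. By the first formula in \eqref{eq:three} it preserves rank, so $\Psi(r,D)=(r,\sigma D)$ for a group isomorphism $\sigma$. By the second formula $\sigma$ is an isometry. By the third, $K_{S'}\cdot\sigma D=K_S\cdot D$ for all $D$, whence $\sigma K_S=K_{S'}$.
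\end{proof}

\subsection{Exceptional objects of rank one}

\begin{lemma}\label{lem:line}
Let $S$ be a del Pezzo surface and let $F\in\Db(S)$ be exceptional of rank one. Then $F$ is a shift of the line bundle $\OO_S(c_1(F))$.
\end{lemma}

\begin{proof}
Let $Q$ be the cone of the morphism $\OO_S\to F^\vee\otimes F$ given by the identity of $F$. Since $\OO_S$ and $F$ are exceptional, $R\Gamma(S,Q)=0$. We show that $Q=0$.

Choose a smooth connected curve $C\in|-K|$. The sequence $0\to\omega_S\to\OO_S\to\OO_C\to0$ and Serre duality give an exact sequence
\[
\C=\Hom(F,F)\longrightarrow\Hom_C(F|_C,F|_C)\longrightarrow
\Ext^1(F,F\otimes\omega_S)\cong\Ext^1(F,F)^\vee=0.
\]
Hence $F|_C$ is indecomposable. On a smooth curve, a bounded complex is the direct sum of its shifted cohomology sheaves \cite[Corollary 3.15]{Huy06}, and a coherent sheaf is the direct sum of a torsion sheaf and a vector bundle. As $F|_C$ has rank one, it is a shifted line bundle, and so $Q|_C=0$. By Nakayama's lemma, the cohomology sheaves $\mathcal H^i(Q)$ are supported away from $C$. Their supports are finite because $C$ is ample. Therefore $H^0(S,\mathcal H^i(Q))=H^i(S,Q)=0$ for every $i$, and $Q=0$.

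We have shown that $F^\vee\otimes F\cong\OO_S$. Thus the derived fiber of $F$ at each point $x$ has total dimension one, and the minimal free resolution of $F_x$ is a single shifted copy of $\OO_{S,x}$. Since $S$ is connected, $F\cong L[a]$ for a line bundle $L$. Finally, $a$ is even because $\rk F=1$, so $c_1(L)=c_1(F)$.
\end{proof}

\subsection{Recovering the blown-up points}
Let $\pi:S\to\PP^2$ be the blow-up of distinct points $p_1,\ldots,p_n$. Write $E_i$ for the exceptional curves and $H$ for the pullback of a line, and put
\begin{equation}\label{eq:bundles}
L=\OO_S(-2H),\qquad M_i=\OO_S(E_i-2H),\qquad N=\OO_S(-H).
\end{equation}
Let $V=H^0(\PP^2,\OO(1))$, and let $V_i\subset V$ be the space of linear forms vanishing at $p_i$.

\begin{lemma}\label{lem:points}
The line bundles \eqref{eq:bundles} lie in $\cA_S$. The complexes $\RHom(L,M_i)=\C$ and $\RHom(L,N)=V$ are concentrated in degree zero. A morphism $L\to N$ factors through $M_i$ if and only if it lies in $V_i$.
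\end{lemma}

\begin{proof}
We have $R\pi_*\OO_S(E_i)=R\pi_*\OO_S=\OO_{\PP^2}$, because $\OO_S(E_i)/\OO_S\cong\OO_{E_i}(-1)$. The first two assertions follow from the projection formula and the cohomology of line bundles on $\PP^2$. The space $\Hom(L,M_i)$ is spanned by the equation of $E_i$. So the morphism defined by $\ell\in V$ factors through $M_i$ exactly when $\pi^*\ell$ vanishes along $E_i$, that is, when $\ell(p_i)=0$.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Lambda_S\cong\Lambda_{S'}$, the two surfaces have the same Picard rank and hence the same degree $d$. This settles the case in which both belong to $\{\PP^2,\PP^1\times\PP^1\}$. Otherwise, exchanging them if necessary, we may assume that $S$ is the blow-up of $\PP^2$ at points $p_1,\ldots,p_n$ with $n\geq1$. Take $\Psi$ and $\sigma$ as in Proposition~\ref{prop:normalize}.

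We first transfer the blow-down to $S'$ by the usual argument. The class $E_i'=\sigma E_i$ satisfies $(E_i')^2=K_{S'}\cdot E_i'=-1$, so $\chi(\OO_{S'}(E_i'))=1$. Moreover $h^2(E_i')=h^0(K_{S'}-E_i')=0$, since $K_{S'}-E_i'$ has anticanonical degree $-d-1$. Hence $E_i'$ is effective. Having anticanonical degree one, it is an integral curve, and by adjunction it is a $(-1)$-curve. These curves are disjoint because $E_i'\cdot E_j'=0$ for $i\neq j$. Contracting them gives a smooth rational surface of Picard rank one, which is $\PP^2$. So $S'$ is the blow-up of $\PP^2$ at points $p_1',\ldots,p_n'$, with exceptional curves $E_i'$. The pullback $H'$ of a line equals $\sigma H$, since
\[
3H'=-K_{S'}+\sum_iE_i'=\sigma\Bigl(-K_S+\sum_iE_i\Bigr)=3\,\sigma H.
\]

Define $L',M_i',N'$ and $V_i'\subset V'$ from this blow-up in the same way as on $S$. The objects $\Psi L,\Psi M_i,\Psi N$ are exceptional of rank one, and they have the same first Chern classes as $L',M_i',N'$. By Lemma~\ref{lem:line}, there are isomorphisms
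\[
\Psi L\cong L'[a],\qquad\Psi M_i\cong M_i'[b_i],\qquad\Psi N\cong N'[c].
\]
The spaces $\Ext^{b_i-a}(L',M_i')\cong\Hom(L,M_i)$ and $\Ext^{c-a}(L',N')\cong\Hom(L,N)$ are nonzero, so $a=b_i=c$ by Lemma~\ref{lem:points}. Thus $\Psi[-a]$ induces a linear isomorphism
\[
g:V=\Hom(L,N)\xrightarrow{\sim}\Hom(L',N')=V'.
\]
Since $\Psi$ is fully faithful, $\ell\in V$ factors through $M_i$ if and only if $g(\ell)$ factors through $M_i'$. By Lemma~\ref{lem:points}, this means that $g(V_i)=V_i'$ for every $i$. The projective transformation dual to $g$ therefore sends each $p_i'$ to $p_i$, and it lifts to an isomorphism of blow-ups $S'\cong S$.
\end{proof}

\begin{thebibliography}{BMMS12}
\bibitem[AKO06]{AKO06} D. Auroux, L. Katzarkov, and D. Orlov, Mirror symmetry for del Pezzo surfaces: vanishing cycles and coherent sheaves, \emph{Invent. Math.} \textbf{166} (2006), 537--582.
\bibitem[BMMS12]{BMMS12} M. Bernardara, E. Macr\`i, S. Mehrotra, and P. Stellari, A categorical invariant for cubic threefolds, \emph{Adv. Math.} \textbf{229} (2012), 770--803.
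\bibitem[BK90]{BK90} A. Bondal and M. Kapranov, Representable functors, Serre functors, and mutations, \emph{Math. USSR-Izv.} \textbf{35} (1990), 519--541.
\bibitem[BO01]{BO01} A. Bondal and D. Orlov, Reconstruction of a variety from the derived category and groups of autoequivalences, \emph{Compositio Math.} \textbf{125} (2001), 327--344.
\bibitem[Dol12]{Dol12} I. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.
\bibitem[Ela26]{Ela26} A. Elagin, A categorical Torelli theorem for quartic del Pezzo surfaces, arXiv:2603.26579 (2026).
\bibitem[Huy06]{Huy06} D. Huybrechts, \emph{Fourier--Mukai Transforms in Algebraic Geometry}, Oxford University Press, 2006.
\bibitem[Kul95]{Kul95} S. Kuleshov, Exceptional and rigid sheaves on surfaces with anticanonical class without base components, arXiv:alg-geom/9511016 (1995).
\bibitem[KO95]{KO95} S. Kuleshov and D. Orlov, Exceptional sheaves on del Pezzo surfaces, \emph{Russian Acad. Sci. Izv. Math.} \textbf{44} (1995), 479--513.
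\bibitem[Kuz19]{Kuz19} A. Kuznetsov, Calabi--Yau and fractional Calabi--Yau categories, \emph{J. Reine Angew. Math.} \textbf{753} (2019), 239--267.
\bibitem[LRZ26]{LRZ26} X. Lin, M. Rampazzo, and S. Zhang, Categorical reconstruction of del Pezzo surfaces: Hochschild--Serre algebras and spinor modifications, arXiv:2609.10344 (2026).
\bibitem[LZ25]{LZ25} X. Lin and S. Zhang, Serre algebra, matrix factorization and categorical Torelli theorem for hypersurfaces, \emph{Math. Ann.} \textbf{391} (2025), 163--177.
\bibitem[LZ26]{LZ26} X. Lin and S. Zhang, Categorical Torelli theorem for smooth Fano varieties, arXiv:2610.25428 (2026).
\bibitem[Ouc26]{Ouc26} G. Ouchi, Categorical Torelli theorem for quintic threefolds, arXiv:2611.30760 (2026).
\bibitem[Pir23]{Pir23} D. Pirozhkov, Admissible subcategories of del Pezzo surfaces, \emph{Adv. Math.} \textbf{424} (2023), 109046. arXiv:2006.07643.
\end{thebibliography}
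\end{document}
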